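\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\def\half{{\textstyle{1\over 2}}}
\def\vev#1{\langle {#1}\rangle}
\def\etal{{\it et al.}}
\def\nub{\bar\nu}
\def\ah{\hat a}
\def\chat{\hat c}
\def\mt{\tilde m^2}
\def\mv{m_\nu^2}
\def\nh{{\hat N}}
\def\ep{\epsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}
\title{Lorentz violation, singlet neutrinos, and short-baseline oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutrino oscillations are studied for renormalizable Lorentz violation with any number of singlet states. A necessary and sufficient condition is derived for the usual three-flavor oscillations to be recovered at high energy, allowing for arbitrary anisotropy and for cancellations among coefficients. It forces the combination of coefficients previously extracted from the LSND excess to vanish. A leading-order LSND signal instead measures a seesaw combination of CPT-odd and CPT-even coefficients, with value $(1.4\pm0.2)\times10^{-20}$ GeV$^2$. One Dirac singlet coupled to one background vector meets the condition identically. An explicit example gives an LSND probability of $0.21\%$ and respects the KARMEN limit. Above 1 GeV, its active oscillation amplitudes are proved to lie within $5\times10^{-3}$ of the standard ones on every path through the Earth.
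\end{abstract}
\maketitle

The excess of electron antineutrinos seen by the Liquid Scintillator Neutrino Detector (LSND) still has no accepted explanation. Read as an oscillation, it corresponds to an average probability $\vev{P_{\nub_\mu\to\nub_e}}=(0.264\pm0.081)\%$ at a baseline $L\simeq30$ m and energies below 53 MeV \cite{lsnd}. An ordinary sterile neutrino producing this signal would also be visible at GeV energies, where it is in strong tension with disappearance data \cite{minos,dentler} and is excluded at 95\% confidence by MicroBooNE \cite{microboone,review}. A direct test at the LSND energy is under way but is so far inconclusive \cite{jsns}. Here, we ask whether renormalizable Lorentz violation can generate the signal while leaving high-energy oscillations intact. We determine all the hamiltonians having the required high-energy behavior, identify the quantity that LSND measures in them, and show that one singlet state is both necessary and sufficient.

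Minute departures from Lorentz symmetry are described in effective field theory by the Standard-Model Extension (SME) \cite{ck}. For neutrinos, the renormalizable operators conserving lepton number are controlled by CPT-odd coefficients $(a_L)^\mu$ and CPT-even coefficients $(c_L)^{\mu\nu}$ \cite{kmnu}. Kosteleck\'y and Mewes developed the short-baseline expansion for these coefficients and found that LSND implies the value $(3\pm1)\times10^{-19}$ GeV for a combination of their $e\mu$ components \cite{kmsb}. A sidereal analysis by the collaboration gave the same scale \cite{lsndlv}.

The difficulty with this solution is that its effects fail to decrease with energy. MiniBooNE concluded that some mechanism must cancel them at high energies \cite{mb}, and atmospheric data limit individual $e\mu$ coefficients to about $10^{-23}$ GeV and $10^{-26}$ \cite{sklv}. A possible mechanism is the Lorentz-violating seesaw \cite{bicycle}, which underlies the tandem \cite{tandem} and puma \cite{puma} models. However, the former predicts no long-baseline $\nu_e$ appearance and the latter no reactor disappearance at a kilometer, and both effects have since been observed. Another three-flavor proposal needs a highly nontrivial energy dependence \cite{dgg}. A systematic study of seesaw textures, restricted to three massless flavors and to isotropic coefficients of comparable sizes, found none that fits even the established data \cite{blmw}.

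Lorentz violation can also be assigned to singlet neutrinos. An altered singlet dispersion relation produces a resonance and suppresses the mixing above it \cite{ppw,dpsw}. The versions examined in Ref.\ \cite{bmtt}, which aim at the MiniBooNE excess as well, spoil the atmospheric, reactor, or long-baseline oscillations. Schwetz showed that a singlet mixing falling as a power of energy eases the short-baseline tension, but he postulated this behavior and left open the construction of a model \cite{schwetz}. Related ideas include four-neutrino spectra with CPT violation \cite{bmw} and singlet masses that depend on the environment \cite{knw}. To our knowledge, neither the general condition given below nor the model that realizes it has appeared before.

Consider three active flavors, spanning a space ${\cal A}$, together with $n\geq0$ singlet states. With $\hbar=c=1$, the effective hamiltonian is \cite{kmnu}
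\beq
h={\mt\over2E}+\ah-E\chat .
\label{heff}
\eeq
Here $\mt$ is the mass-squared matrix, while $\ah=(a_L)^\mu p_\mu/E$ and $\chat=(c_L)^{\mu\nu}p_\mu p_\nu/E^2$ depend only on the direction $\hat p$. All three are arbitrary hermitian matrices of order $3+n$. For antineutrinos they are conjugated and $\ah$ changes sign. The square of the quantity measured in Ref.\ \cite{kmsb} is the sidereal average of $|\ah_{e\mu}+E\chat_{e\mu}|^2$.

Let $\mv$ denote the usual $3\times3$ mass-squared matrix inferred from oscillation data. We take its eigenvalues to lie between 0 and $2.6\times10^{-3}$ eV$^2$. Its off-diagonal elements are nonzero, with $|(\mv)_{e\mu}|\simeq3\times10^{-4}$ eV$^2$. We call the hamiltonian \rf{heff} {\it asymptotically standard} along $\hat p$ if
\beq
\lim_{E\to\infty}P_{\nu_b\to\nu_a}=\big|(e^{-i\mv z})_{ab}\big|^2
\label{std}
\eeq
for all active flavors $a,b$ and every fixed $z=L/2E\geq0$. This idealizes the agreement of accelerator and atmospheric data with the usual $L/E$ dependence. It is a hypothesis, since data at finite energy cannot establish a limit. We therefore also give finite-energy statements below.

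The hamiltonians with this property can be characterized completely. Let $\chat^{+}$ be the inverse of $\chat$ on its range, extended by zero on its kernel, and define
\begin{align}
W&=\{\,y:\ \chat y=0,\ \ \ah y\in{\rm ran}\,\chat\,\},
\nonumber\\
\Gamma&=\Pi\,(\mt+2\ah\chat^{+}\ah)\,\Pi ,
\label{gamma}
\end{align}
where $\Pi$ is the orthogonal projector on $W$. Multiples of the identity can be removed from $\ah$ and $\chat$ without affecting oscillations. {\it Equation \rf{std} holds if and only if these multiples can be chosen so that}
\begin{itemize}
\item[(i)] {\it ${\cal A}$ is contained in $W$, and}
\item[(ii)] {\it $\Gamma$ maps ${\cal A}$ into itself and generates there the same probabilities as $\mv$.}
\end{itemize}
The proof, which we give next, uses neither an expansion in the baseline nor an assumption about the relative sizes of the coefficients.

Put $t=1/E$. The matrix $2h/E=-2\chat+2t\ah+t^2\mt$ is hermitian and polynomial in $t$. By Rellich's theorem \cite{kato}, its eigenvalues and an orthonormal basis of eigenvectors $v_j=v_j^0+tv_j^1+t^2v_j^2+\cdots$ can be chosen analytic at $t=0$, even in the presence of degeneracies. The eigenvalues of $2Eh$ thus have the form
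\beq
-2\alpha_jE^2+2\beta_jE+\gamma_j+O(1/E).
\eeq
Collect the labels $j$ with equal $(\alpha_j,\beta_j)$ into groups $G$, and set $\Pi_G=\sum_{j\in G}v_j^0v_j^{0\dagger}$ and $\Gamma_G=\sum_{j\in G}\gamma_jv_j^0v_j^{0\dagger}$. Uniformly for bounded $z$,
\beq
e^{-ihL}=\sum_Ge^{2i(\alpha_GE^2-\beta_GE)z}\,\Pi_Ge^{-i\Gamma_Gz}+O(1/E).
\label{groups}
\eeq

We first identify the group with $\alpha=\beta=0$. For its members, the first three orders of the eigenvalue equation read
\begin{gather}
\chat v^0=0,\qquad \chat v^1=\ah v^0,
\nonumber\\
-2\chat v^2+2\ah v^1+\mt v^0=\gamma v^0 .
\label{orders}
\end{gather}
The first two relations place $v^0$ in $W$. For any $y\in W$ we have $\ah y=\chat\chat^{+}\ah y$, so $y^\dagger\ah v^1=y^\dagger\ah\chat^{+}\ah v^0$. Multiplying the third relation by $y^\dagger$ then gives $\Gamma v^0=\gamma v^0$. The vectors $v^0$ of all other groups are orthogonal to $W$. If $\alpha\neq0$, this holds because $\chat v^0=\alpha v^0$. If $\alpha=0$ and $\beta\neq0$, then $\chat v^0=0$ and $\ah v^0-\chat v^1=\beta v^0$, so that $\beta y^\dagger v^0=(\ah y)^\dagger v^0=0$. Since the $v_j^0$ form a basis, the group with $\alpha=\beta=0$ has $\Pi_G=\Pi$ and $\Gamma_G=\Gamma$. The sufficiency of (i) and (ii) now follows from Eq.\ \rf{groups}.

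For necessity, take the squared modulus of an element of Eq.\ \rf{groups} and integrate it over any finite interval of $z$. The relative frequency of two distinct groups diverges with $E$, so their interference drops out by the Riemann-Lebesgue lemma. Equation \rf{std}, bounded convergence, and continuity in $z$ imply
\beq
\sum_G\big|(\Pi_Ge^{-i\Gamma_Gz})_{ab}\big|^2=\big|(e^{-i\mv z})_{ab}\big|^2 .
\label{match}
\eeq
At $z=0$ and $a=b$ this gives $\sum_G[(\Pi_G)_{aa}]^2=1$. The numbers $(\Pi_G)_{aa}$ are nonnegative and sum to one, so each active flavor lies entirely in one group. Two flavors in different groups would make the left side of Eq.\ \rf{match} vanish for all $z$, which the right side does not. All three therefore share a group. Subtracting its $\alpha$ from $\chat$ and its $\beta$ from $\ah$ yields (i). Finally, summing Eq.\ \rf{match} over active $a$ shows that $e^{-i\Gamma z}$ preserves ${\cal A}$. Together with Eq.\ \rf{match} itself, this is (ii), and the proof is complete.

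The kernel and range of $\chat$ are orthogonal, so condition (i) implies
\beq
\ah_{ab}=\chat_{ab}=0
\label{zero}
\eeq
for all active $a,b$. If Eq.\ \rf{std} holds along the LSND beam throughout the sidereal day, the combination measured in Ref.\ \cite{kmsb} therefore vanishes, whatever the number of singlets. No seesaw or other cancellation can conceal it. For $n=0$, Eq.\ \rf{zero} removes all Lorentz violation from oscillations, and the LSND probability takes its standard value below $10^{-6}$. The same value results for any $n$ when $\ah=\chat=0$, because $W$ is then the whole space and (ii) decouples the singlets. An asymptotically standard explanation of LSND must contain both a singlet and Lorentz violation.

For three flavors with the usual masses, the obstruction is already present at finite energy. Let $D(X)$ be the difference between the largest and smallest eigenvalues of $X$, which is a seminorm on hermitian matrices. Centering the spectrum of $h$ shows that $|(e^{-ihL})_{e\mu}|\leq LD(h)/2$. For any $E_*\geq E$, the matrix $\ah+E\chat$ is a convex combination of $\ah+E_*\chat$ and $\ah-E_*\chat$. Hence
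\beq
\sqrt{P_{\nub_\mu\to\nub_e}}\leq{L\over2}\Big[\max_\pm D(\ah\pm E_*\chat)+{D(\mv)\over2E}\Big].
\eeq
At every $E_*$ above 53 MeV, the central LSND value then requires a splitting of at least $6\times10^{-19}$ GeV at some sidereal time, for either neutrinos or antineutrinos. At 1 GeV this is over 400 times the atmospheric splitting.

With singlets present, a signal survives at leading order in the short-baseline expansion. By Eq.\ \rf{zero}, the leading probability $|h_{e\mu}|^2L^2$ equals $|\mt_{e\mu}|^2L^2/4E^2$. Comparing terms of order $z^2$ in (ii) gives
\beq
\big|\mt_{e\mu}+2(\ah\chat^{+}\ah)_{e\mu}\big|=\big|(\mv)_{e\mu}\big| .
\label{cancel}
\eeq
The right side is only 1\% of the value of $|\mt_{e\mu}|$ needed for LSND. To this accuracy in the amplitude,
\beq
P_{\nub_\mu\to\nub_e}\simeq\big|(\ah\chat^{+}\ah)_{e\mu}\big|^2\,{L^2\over E^2}.
\label{lead}
\eeq
Since $\mt$ is independent of $\hat p$, the leading signal has no sidereal variation, however anisotropic the coefficients may be. It also requires CPT-odd coefficients linking active and singlet states. If Lorentz violation is confined to the singlet block, as in Refs.\ \cite{ppw,dpsw}, then $(\ah\chat^{+}\ah)_{e\mu}=0$. Such models must give up either Eq.\ \rf{std} or the leading-order signal.

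To extract a value, we weight the LSND events with the $\nub_\mu$ spectrum from muon decay at rest and a cross section proportional to $E^2$, neglecting recoil and variations in efficiency. With $x=E/(52.8\ {\rm MeV})$, the weight is $x^4(3-2x)$ for $0.4\leq x\leq1$. This gives $\vev{x^{-2}}=0.4488/0.2619$, or $\vev{E^{-2}}^{-1/2}=40.3$ MeV. Equation \rf{lead} then yields
\beq
\big|(\ah\chat^{+}\ah)_{e\mu}\big|=(1.4\pm0.2)\times10^{-20}\ {\rm GeV}^2 ,
\label{meas}
\eeq
where the error is the experimental one. For asymptotically standard hamiltonians, this replaces the measurement of Ref.\ \cite{kmsb}. Like that measurement, it assumes that the excess is due to oscillations and that the leading order in the baseline dominates.

Equation \rf{cancel} demands a cancellation between a mass term and a ratio of coefficients for Lorentz violation, in every direction. This cancellation can be automatic. Give the three ordinary neutrinos a Dirac mass matrix $m_D$ with $m_Dm_D^\dagger=\mv$, and add one Dirac singlet $S$ with
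\begin{align}
{\cal L}_S&=\bar S\,(i\gamma^\mu\partial_\mu-M-ik^\mu\partial_\mu)\,S
\nonumber\\
&\quad-\Big(\sum_ad_a\,\bar\nu_{aL}S_R+{\rm h.c.}\Big).
\label{lag}
\end{align}
The masses $d_a$ come from ordinary Yukawa couplings. The only Lorentz violation is the real dimensionless vector $k^\mu$, which is the CPT-odd SME coefficient $-e^\mu$ for the singlet \cite{kl}.

For a plane wave $e^{-ip\cdot x}$, the field equations are $\gamma\cdot p\,\psi_L={\cal M}\psi_R$ and $\gamma\cdot p\,\psi_R={\cal M}^\dagger\psi_L$, with
\beq
{\cal M}=\begin{pmatrix}m_D&d\\0&M+k\cdot p\end{pmatrix}.
\eeq
Thus $p^2\psi_L={\cal M}{\cal M}^\dagger\psi_L$. In the relativistic limit, the four left-handed states obey
\beq
h={\mv+ww^\dagger\over2E},\qquad w=(d_e,d_\mu,d_\tau,M+k\cdot p)^T,
\label{model}
\eeq
where $\mv$ acts on ${\cal A}$ alone. For antineutrinos, $k\cdot p$ changes sign and the matrices are conjugated. This is Eq.\ \rf{heff} with $n=1$, with $\mt_{ab}=(\mv)_{ab}+d_ad_b^*$ on the active states, and with
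\begin{gather}
(a_L)^\mu_{as}=\half d_ak^\mu,\qquad (a_L)^\mu_{ss}=Mk^\mu,
\nonumber\\
(c_L)^{\mu\nu}_{ss}=-\half k^\mu k^\nu .
\end{gather}
Whenever $k\cdot p\neq0$, we find $W={\cal A}$ and $2(\ah\chat^{+}\ah)_{ab}=-d_ad_b^*$, so that $\Gamma=\mv$. For timelike $k^\mu$ the model is therefore asymptotically standard in all directions, for all values of $M$ and $d_a$.

The cancellation occurs because $ww^\dagger$ has rank one at every momentum. The same counting keeps neutrinos massless in Lorentz-invariant models with Dirac singlets \cite{ww}. By eigenvalue interlacing, three squared masses always remain within the range of the eigenvalues assumed for $\mv$. Neglecting $\mv$, the fourth state has squared mass and active fraction
\beq
m_4^2=|d|^2+(M\pm k\cdot p)^2,\qquad \ep^2=|d|^2/m_4^2,
\label{m4}
\eeq
where $|d|^2=\sum_a|d_a|^2$ and the lower sign is for antineutrinos. The mixing falls as $1/E^2$ at high energy, which realizes the type of behavior postulated in Ref.\ \cite{schwetz}.

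The short-baseline expansion can be summed in this model. For $\mv=0$ the evolution operator is $1+(e^{-im_4^2L/2E}-1)ww^\dagger/m_4^2$, which gives
\beq
P_{\nub_\mu\to\nub_e}={|d_ed_\mu|^2L^2\over4E^2}\,{\sin^2\phi\over\phi^2},\qquad \phi={m_4^2L\over4E}.
\label{exact}
\eeq
Restoring $\mv$ changes the modulus of any amplitude by at most $(1.3\times10^{-3}\ {\rm eV}^2)L/2E$. This follows by centering the spectrum of $\mv$ and using $\|e^{-i(X+Y)}-e^{-iX}\|\leq\|Y\|$ for hermitian $X,Y$. Sidereal variations enter Eq.\ \rf{exact} only through $\phi$. With the directional factors $\nh^J$ and the sidereal phase $\omega_\oplus T_\oplus$ of Ref.\ \cite{kmsb}, they are given to all harmonics by inserting
\begin{align}
k\cdot p/E&=k^T-\nh^Zk^Z+(\nh^Yk^X-\nh^Xk^Y)\sin\omega_\oplus T_\oplus
\nonumber\\
&\quad-(\nh^Xk^X+\nh^Yk^Y)\cos\omega_\oplus T_\oplus .
\end{align}

At long baselines, the ordinary masses and matter effects must be kept. Let $h_0(l)=\mv/2E+V(l)$ be the standard three-flavor hamiltonian along the path, including the neutral-current potential, and let $S_0$ be its evolution operator. Suppose that $\|h_0\|\leq\eta$ and that $V$ has total variation $v$, so that density jumps are allowed. With $m_4$ and $\ep$ defined by Eq.\ \rf{m4}, put
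\beq
\Delta={m_4^2\over2E},\qquad \Phi=\eta L,\qquad \kappa={\eta(2+\Phi)+v\over\Delta}.
\eeq
{\it If $\ep^2\Phi<1$, the active block $S_{\cal A}$ of the full evolution operator satisfies}
\beq
\|S_{\cal A}-S_0\|\leq\delta\equiv\ep^2(1+\Phi)\Big[1+{1+\kappa\over1-\ep^2\Phi}\Big].
\label{bound}
\eeq
Each active amplitude then changes by at most $\delta$, and each probability by at most $2\delta$.

To derive this bound, let $u=d/|d|$. Take a normalized state $\Psi$ that is initially active, denote its active part by $\psi$, and set $\xi=w^\dagger\Psi/m_4$ and $f=u^\dagger h_0\psi$. The Schr\"odinger equation gives
\beq
i\psi'=h_0\psi+\ep\Delta\,\xi u,\qquad i\xi'=\Delta\xi+\ep f,
\label{eom}
\eeq
with $|\xi(0)|\leq\ep$ and $|f|\leq\eta$. Let $\Xi$ be the maximum of $|\xi|$ on the path. The first equation shows that the total variation of $f$ is at most $v+\Phi(\eta+\ep\Delta\,\Xi)$. The second has the solution
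\beq
\xi(l)=e^{-i\Delta l}\xi(0)-i\ep\int_0^le^{-i\Delta(l-l')}f(l')\,dl' .
\eeq
One integration by parts gives $\Xi\leq\ep(1+\kappa)+\ep^2\Phi\,\Xi$, so $\Xi\leq\ep(1+\kappa)/(1-\ep^2\Phi)$. Next, the large frequency $\Delta$ cancels from the equation for $\chi=\psi-\ep\xi u$, which is
\beq
i\chi'=h_0\chi+\ep\xi\,h_0u-\ep^2fu .
\eeq
Since $S_0$ is unitary, $\|\chi(L)-S_0\chi(0)\|\leq\Phi(\ep\Xi+\ep^2)$. Replacing $\chi$ by $\psi$ costs at most $\ep\Xi$ at the detector and $\ep^2$ at the source. The total is $(1+\Phi)(\ep^2+\ep\Xi)$, which proves Eq.\ \rf{bound}.

As an explicit example, take $k^\mu$ purely timelike and choose
\begin{gather}
k^T=6\times10^{-8},\qquad M=2.2\ {\rm eV},
\nonumber\\
(d_e,d_\mu,d_\tau)=(0.10,\,0.25,\,0)\ {\rm eV}.
\label{bench}
\end{gather}
The left side of Eq.\ \rf{meas} is then $1.25\times10^{-20}$ GeV$^2$. For antineutrinos, $m_4^2$ has its minimum at 37 MeV and stays below 1.1 eV$^2$ between 20 and 52.8 MeV. At $L=30$ m and $x=0.4$, 0.55, 0.7, 0.85, 1, the factor $\sin^2\phi/\phi^2$ equals 0.34, 0.96, 1.00, 0.98, 0.84. Simpson's rule with the weight $x^2(3-2x)$ gives the mean value 0.93. The prefactor in Eq.\ \rf{exact} averages to $0.222\%$, so
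\beq
\vev{P_{\nub_\mu\to\nub_e}}\simeq0.21\% .
\eeq
This is 0.7 standard deviations below the LSND result. The ordinary masses can move it by less than 0.03 percentage points.

KARMEN operated at the same energies and found $\Delta m^2<0.055$ eV$^2$ at 90\% confidence for maximal two-flavor mixing \cite{karmen}. Including the ordinary masses, our amplitude is at most $(0.053\ {\rm eV}^2)L/4E$. The probability therefore lies below that of the KARMEN limit at every energy and position in the detector. The spectrum resembles those of two-flavor oscillations with $\Delta m^2\lesssim1$ eV$^2$, a region allowed by the joint analysis of the two experiments \cite{church}. The mild tension between them is thus much as in the usual interpretation.

\begin{table}
\caption{\label{tab}
Upper bounds for the example \rf{bench}, valid for neutrinos and antineutrinos above the stated energy and below the stated baseline. The last column bounds the change in every active oscillation amplitude.}
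\begin{ruledtabular}
\footnotesize
\begin{tabular}{lccccc}
 & $E$/GeV & $L$/km & $\ep^2$ & $\Phi$ & $\delta$\\
\hline
MicroBooNE & 0.2 & 1 & $7.6\times10^{-4}$ & 0.04 & $1.7\times10^{-3}$\\
T2K & 0.4 & 295 & $1.6\times10^{-4}$ & 5.4 & $2.2\times10^{-3}$\\
MINOS, NOvA & 1 & 810 & $2.2\times10^{-5}$ & 6.6 & $3.6\times10^{-4}$\\
atmospheric & 1 & 12800 & $2.2\times10^{-5}$ & 104 & $4.9\times10^{-3}$\\
DeepCore & 5 & 12800 & $8.2\times10^{-7}$ & 37 & $6.6\times10^{-5}$\\
IceCube & 500 & 12800 & $8.1\times10^{-11}$ & 20 & $3.6\times10^{-9}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} evaluates Eq.\ \rf{bound} at higher energies. We use $\ep^2\leq|d|^2/(k^TE-M)^2$, along with the terrestrial bounds $\|V\|\leq3\times10^{-13}$ eV and $v\leq10^{-12}$ eV. In every row $\kappa$ and $\ep^2\Phi$ are below $10^{-2}$, so $\delta\leq2.1\,\ep^2(1+\Phi)$. Above 200 MeV, the new short-baseline appearance probability \rf{exact} is at most $4|d_ed_\mu|^2/m_4^4<3\times10^{-7}$, four orders of magnitude below the LSND signal. Above 1 GeV, the change in $\nu_\mu$ survival at MINOS and NOvA is below $10^{-3}$. The searches that rule out the ordinary sterile-neutrino explanation are insensitive to effects of this size.

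At the remaining energies we compare mixing parameters, using the fact that Eq.\ \rf{model} at fixed $E$ is an ordinary four-neutrino hamiltonian. For atmospheric neutrinos above 100 MeV, $|U_{\mu4}|^2\leq0.005$, compared with the limit 0.041 \cite{sks}. For solar neutrinos, $\ep^2\leq0.015$ and $|U_{e4}|^2\leq0.0021$. For reactor antineutrinos between 2 and 8 MeV, $m_4^2$ runs from 4.4 to 3.0 eV$^2$, and the short-baseline disappearance never exceeds $4|d_e|^2/m_4^2<1.4\%$. Limits on the oscillation depth in this mass range are at the level of a few percent \cite{prospect}. To first order in $\ep^2$, projecting $\mv$ orthogonally to $w$ lowers the squared mass of the $i$th light state by the fraction $|\sum_ad_aU_{ai}^*|^2/m_4^2$. For normal ordering, this makes the atmospheric splitting about 1\% smaller at reactors than at accelerators, comparable to the present JUNO uncertainty \cite{juno}.

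These comparisons are not a global likelihood fit. The model also leaves the MiniBooNE excess and the gallium deficit unexplained. Like other eV-scale singlets, $S$ can be expected to thermalize in a standard cosmological history, so some means of suppressing its production would be needed \cite{review}. The value of $k^T$ is well above the ratio of the electroweak and Planck scales, and we offer no account of its origin.

The example can be tested with stopped-pion sources. Equation \rf{exact} gives $\vev{P_{\nub_\mu\to\nub_e}}\simeq0.14\%$ at 24 m and $0.5\%$ at 48 m, the baselines of JSNS$^2$ and its second detector. In the same beam, the monoenergetic $\nu_\mu$ at 30 MeV have an appearance probability of only about $10^{-5}$ or less. The disappearance of $\nub_\mu$ at 30 m reaches 10\% at the endpoint of the spectrum, while that of the $\nu_\mu$ stays below 2\%. Survival probabilities of neutrinos and antineutrinos that differ at equal $L/E$ cannot arise from Lorentz-invariant oscillations in vacuum. If the LSND excess is confirmed, this comparison would provide a direct test of its origin in Eq.\ \rf{lag}.

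\begin{thebibliography}{99}

\bibitem{lsnd}
LSND Collaboration, A.\ Aguilar \etal, Phys.\ Rev.\ D {\bf 64}, 112007 (2001).

\bibitem{minos}
MINOS+ Collaboration, P.\ Adamson \etal, Phys.\ Rev.\ Lett.\ {\bf 122}, 091803 (2019).

\bibitem{dentler}
M.\ Dentler \etal, JHEP {\bf 08}, 010 (2018).

\bibitem{microboone}
MicroBooNE Collaboration, P.\ Abratenko \etal, Nature {\bf 648}, 64 (2025).

\bibitem{review}
For a review, see D.\ Bar\v{c}ot, R.\ Serao, and A.\ Capolupo, arXiv:2610.23474.

\bibitem{jsns}
JSNS$^2$ Collaboration, D.H.\ Lee \etal, arXiv:2602.06274.

\bibitem{ck}
D.\ Colladay and V.A.\ Kosteleck\'y, Phys.\ Rev.\ D {\bf 55}, 6760 (1997); {\bf 58}, 116002 (1998).

\bibitem{kmnu}
V.A.\ Kosteleck\'y and M.\ Mewes, Phys.\ Rev.\ D {\bf 69}, 016005 (2004); {\bf 85}, 096005 (2012).

\bibitem{kmsb}
V.A.\ Kosteleck\'y and M.\ Mewes, Phys.\ Rev.\ D {\bf 70}, 076002 (2004), hep-ph/0406255.

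\bibitem{lsndlv}
LSND Collaboration, L.B.\ Auerbach \etal, Phys.\ Rev.\ D {\bf 72}, 076004 (2005).

\bibitem{mb}
MiniBooNE Collaboration, A.A.\ Aguilar-Arevalo \etal, Phys.\ Lett.\ B {\bf 718}, 1303 (2013), arXiv:1109.3480.

\bibitem{sklv}
Super-Kamiokande Collaboration, K.\ Abe \etal, Phys.\ Rev.\ D {\bf 91}, 052003 (2015).

\bibitem{bicycle}
V.A.\ Kosteleck\'y and M.\ Mewes, Phys.\ Rev.\ D {\bf 70}, 031902 (2004).

\bibitem{tandem}
T.\ Katori, V.A.\ Kosteleck\'y, and R.\ Tayloe, Phys.\ Rev.\ D {\bf 74}, 105009 (2006).

\bibitem{puma}
J.S.\ D\'\i az and V.A.\ Kosteleck\'y, Phys.\ Rev.\ D {\bf 85}, 016013 (2012), arXiv:1108.1799.

\bibitem{dgg}
A.\ de Gouv\^ea and Y.\ Grossman, Phys.\ Rev.\ D {\bf 74}, 093008 (2006).

\bibitem{blmw}
V.\ Barger, J.\ Liao, D.\ Marfatia, and K.\ Whisnant, Phys.\ Rev.\ D {\bf 84}, 056014 (2011), arXiv:1106.6023.

\bibitem{ppw}
H.\ P\"as, S.\ Pakvasa, and T.J.\ Weiler, Phys.\ Rev.\ D {\bf 72}, 095017 (2005).

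\bibitem{dpsw}
D.\ D\"oring, H.\ P\"as, P.\ Sicking, and T.J.\ Weiler, arXiv:1808.07460.

\bibitem{bmtt}
G.\ Barenboim, P.\ Mart\'\i nez-Mirav\'e, C.A.\ Ternes, and M.\ T\'ortola, JHEP {\bf 03}, 070 (2020), arXiv:1911.02329.

\bibitem{schwetz}
T.\ Schwetz, JHEP {\bf 02}, 011 (2008), arXiv:0710.2985.

\bibitem{bmw}
V.\ Barger, D.\ Marfatia, and K.\ Whisnant, Phys.\ Lett.\ B {\bf 576}, 303 (2003).

\bibitem{knw}
D.B.\ Kaplan, A.E.\ Nelson, and N.\ Weiner, Phys.\ Rev.\ Lett.\ {\bf 93}, 091801 (2004).

\bibitem{kato}
T.\ Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed.\ (Springer, Berlin, 1976), Chap.\ II, Sec.\ 6.

\bibitem{kl}
V.A.\ Kosteleck\'y and R.\ Lehnert, Phys.\ Rev.\ D {\bf 63}, 065008 (2001).

\bibitem{ww}
D.\ Wyler and L.\ Wolfenstein, Nucl.\ Phys.\ B {\bf 218}, 205 (1983).

\bibitem{karmen}
KARMEN Collaboration, B.\ Armbruster \etal, Phys.\ Rev.\ D {\bf 65}, 112001 (2002).

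\bibitem{church}
E.D.\ Church, K.\ Eitel, G.B.\ Mills, and M.\ Steidl, Phys.\ Rev.\ D {\bf 66}, 013001 (2002).

\bibitem{sks}
Super-Kamiokande Collaboration, K.\ Abe \etal, Phys.\ Rev.\ D {\bf 91}, 052019 (2015).

\bibitem{prospect}
PROSPECT Collaboration, M.\ Andriamirado \etal, arXiv:2406.10408.

\bibitem{juno}
JUNO Collaboration, arXiv:2609.37895.

\end{thebibliography}

\end{document}
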